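# A uniform proof of the Spin(8) theta correspondence in real $E_6$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gan, Loke, Paul and Savin determined the theta lifts of unitary representations of $T\rtimes\mathbb Z/2$, where $T$ is a two-dimensional torus, to the quasi-split real forms of $\mathrm{Spin}(8)$. We give a shorter proof of their theorem. A single argument proves irreducibility for all the real forms and all unitary characters. It needs no branching rules for the $K$-types and no computer calculation.

## 1. The theorem

### The dual pair

Let $J$ be $M_3(\mathbb R)$ (the *split case*), or the Jordan algebra of operators on $\mathbb C^3$ that are self-adjoint for a nondegenerate Hermitian form $h$ (the *non-split case*). Let $E\subset J$ be a cubic étale subalgebra, so $E=\mathbb R^3$ or $\mathbb R\times\mathbb C$. The Lie algebra
$$\mathfrak h_{\mathbb R}=\mathfrak{sl}_3(\mathbb R)\oplus\mathfrak{str}_0(J)\oplus(\mathbb R^3\otimes J)\oplus(\mathbb R^3\otimes J)^*$$
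is quasi-split of type $E_6$, where $\mathfrak{str}_0(J)$ is the algebra preserving the cubic norm [Ru, GS2]. Put $H=\mathrm{Aut}(\mathfrak h_{\mathbb R})$.

Replacing $J$ by $E$ gives the Lie algebra of a connected subgroup $G=\mathrm{Spin}(4,4)$ or $\mathrm{Spin}(5,3)$. It commutes with the group $\widetilde T=T\rtimes\mathbb Z/2$ of automorphisms of $J$ fixing $E$ pointwise. Here $T$ is a maximal torus of $\mathrm{PGL}_3(\mathbb R)$ or $\mathrm{PU}(h)$, and $\mathbb Z/2$ acts by inversion.

Let $F$ run over the simple factors of $E$. In the split case $T=(\prod F^\times)/\mathbb R^\times$. In the non-split case $\mathbb C^3=\bigoplus\mathbb V_F$, where $\mathrm{Re}\,h$ makes $\mathbb V_F$ a binary quadratic space over $F$, and $T=(\prod\mathrm{SO}(\mathbb V_F))/\mathrm U(1)$. The group $\mathrm{SO}(\mathbb V_F)$ is $\mathrm U(1)$ or $\mathbb C^\times$. In both cases we write a character of $T$ as $\chi=(\chi_F)$.

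If $\chi^2\ne1$, put $\rho(\chi)=\mathrm{Ind}_T^{\widetilde T}\chi$. If $\chi^2=1$, then $\chi$ has two extensions $\rho^\pm(\chi)$. For $\chi=1$ these are the trivial character $\rho(1)$ and the sign character $\epsilon$.

Let $V$ be the Harish-Chandra module of the minimal representation of $H$. Its maximal $\rho$-isotypic quotient is $\Theta(\rho)\otimes\rho$. This defines the full lift $\Theta(\rho)$.

### The Langlands data

The cocharacter $\beta^\vee(t)=\mathrm{diag}(t,1,t^{-1})$ of $\mathrm{SL}_3$ defines the Heisenberg parabolic $P=MN$ of $G$. Here
$$M=\{g\in\mathrm{GL}_2(E):\det g\in\mathbb R^\times\},$$
$\beta^\vee(t)$ is the scalar $t$, the root $\beta$ is $\det$, and the modulus character is $|\det|^5$. For $\pi$ irreducible and tempered, let $L(\pi,1)$ be the Langlands quotient of $\mathrm{Ind}_P^G(\pi\otimes|\det|)$. Induction is normalized.

For unitary $\chi$, define $\pi(\chi)$ as follows.

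* **Split case.** Restrict the principal series $\bigotimes_F(\chi_F\times1)$ of $\mathrm{GL}_2(E)$ to $M$. The result is irreducible unless $\chi$ has order two. It is then a sum of two inequivalent irreducibles $\pi^\pm(\chi)$.
* **Non-split case.** For $F=\mathbb R$ and $\chi_F(z)=z^n$, let $\sigma_F$ be the (limit of) discrete series of $\mathrm{SL}_2(\mathbb R)$ with extreme weight $e_F(|n|+1)$, where $e_F$ is the sign of $h$ on $\mathbb V_F$. For $F=\mathbb C$, let $\sigma_F$ be the restriction of $\chi_F\times1$ to $\mathrm{SL}_2(\mathbb C)$. Extend $\sigma=\bigotimes\sigma_F$ trivially to $M^\circ=\mathrm{SL}_2(E)\times\mathbb R_{>0}$, and induce to $M$.

These are the packet members of [GLPS, §3.2], normalized so that positive scalars act trivially. This normalization is automatic except in the non-split case with $E=\mathbb R\times\mathbb C$. There it is the one required by the infinitesimal character in [GLPS, §4].

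In the non-split case with $E=\mathbb R^3$, the four embeddings $E\to J$ and the four packet members are both indexed by the sign vectors $(e_F)$ up to overall sign. So part (b) below includes the assertion that the four embeddings exhaust the packet.

**Theorem** (Gan–Loke–Paul–Savin). *Let $\chi$ be a unitary character of $T$.*

*(a) For every irreducible representation $\rho$ of $\widetilde T$ containing $\chi$, the module $\Theta(\rho)$ is nonzero, irreducible and unitarizable.*

*(b) If $\chi$ does not have order two, then $\Theta(\rho(\chi))\cong L(\pi(\chi),1)$. If it has order two, then $\Theta(\rho^\pm(\chi))\cong L(\pi^\pm(\chi),1)$ for a suitable labelling.*

Part (b) is the main theorem, Theorem 3.1, of [GLPS]. Part (a) also covers $\Theta(\epsilon)$. We do not rederive their further description of $\Theta(\epsilon)$, which is not part of that theorem.

### Previous work, and what is new

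The only proof known to us is that of [GLPS]. It treats four cases separately, quoting the case of compact $T$ from Loke's thesis. In the other three cases it bounds $K$-types by branching rules and compares them with three families of induced representations. It also uses the correspondence of infinitesimal characters and `atlas` lists of 25 and 11 representations.

More recently, Loke and Savin [LS] used the associated graded module of $V$ to prove finite length of lifts for split exceptional pairs, including the split form of this one. Savin [Sa] used linear sections of its support to study long-root $\mathrm{SL}_2$ pairs.

What is new here is the proof of (a), which needs none of the case-by-case input above. Let $\Theta(\chi)$ be the maximal quotient of $V$ on which $T$ acts by $\chi$. It is a module over $U^T$, where $U=U(\mathfrak h)$. There are three steps.

1. The algebra $U^{\widetilde T}$ acts on $V$ through $U(\mathfrak g\oplus\mathfrak t)$ (§3).
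2. Every proper $U^T$-quotient of $\Theta(\chi)$ has smaller Gelfand–Kirillov dimension (§4).
3. The natural unitary quotient of $\Theta(\chi)$ does not have smaller dimension (§5).

Step 1 is modelled on Howe's treatment of classical pairs [Ho]. Graded modules were used for irreducibility of classical lifts by Loke and Ma [LM]. Step 3 combines integration of matrix coefficients, as in [Li] and [GLPS], with Godement's use of polynomial identities [Go].

Part (b) then needs only one nonzero map to an induced representation. In §6 we construct it along the lines suggested in [GLPS, §3] and [GS2].

## 2. Standard facts

Lie algebras are complexified. Choose a Cartan involution $\theta$ of $H$ that preserves $G$ and $\widetilde T$ and inverts $\beta^\vee$. Write $K_H\supset K$ for the maximal compact subgroups of $H\supset G$, and $\mathfrak h=\mathfrak k_H\oplus\mathfrak p_H$, $\mathfrak g=\mathfrak k\oplus\mathfrak p$.

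Write $T=C\times A$, with $C$ compact and $A\cong\mathbb R^r$ split, so $0\le r\le2$. Fix $\delta\in(\widetilde T\smallsetminus T)\cap K_H$; it is an involution. Actions of $T$ on Harish-Chandra modules mean actions of $(\mathfrak t,C)$. Identify $\mathfrak h$ with $\mathfrak h^*$ by the invariant form for which roots have squared length 2.

**(F1) The minimal representation** [BK, GW, Jo, GS1]. The module $V$ is irreducible under $\mathfrak h$ and underlies a unitary representation $\mathcal H$. Its annihilator is the Joseph ideal $I$, and $\mathrm{gr}\,I$ is the ideal of the closure of the minimal nilpotent orbit $\mathbf O$. Its infinitesimal character is $\lambda=\varrho-\varpi_4$, where $\varrho$ is the half-sum of positive roots and the numbering is Bourbaki's. Its $K_H$-types $V_n$, $n\ge0$, are as follows.

| | $\mathfrak k_H$ | $\mathfrak p_H$ | $V_n$ | $Y$ | $\mathcal L$ |
|---|---|---|---|---|---|
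| split | $\mathfrak{sp}_8$ | $\wedge^4_0\mathbb C^8$ | $V(n\omega_4)$ | $\mathrm{LG}(4,8)$ | $\mathcal O$ |
| non-split | $\mathfrak{sl}_2\oplus\mathfrak{sl}_6$ | $\mathbb C^2\otimes\wedge^3\mathbb C^6$ | $S^{n+2}\mathbb C^2\otimes V(n\omega_3)$ | $\mathbb P^1\times\mathrm{Gr}(3,6)$ | $\mathcal O(2,0)$ |

Here $Y\subset\mathbb P(\mathfrak p_H)$ is the closed orbit, of dimension 10, and $V_n=H^0(Y,\mathcal L(n))$ by Borel–Weil. As in [GLPS], the full group $K_H$ acts on $V_0$ trivially in the split case, and by its adjoint action on $\mathfrak{sl}_2$ in the non-split case.

**(F2) Orbits.** If a Levi subalgebra of $\mathfrak h$ has simple derived algebra, it meets $\mathbf O$ in its own minimal orbit, by the Bala–Carter classification. A nilpotent orbit of dimension $2d$ meets the $(-1)$-eigenspace of an involution in dimension at most $d$ [KR].

**(F3) Decay** [HM; KS, §3]. No noncompact closed subgroup fixes a nonzero vector of $\mathcal H$. There are $\varepsilon>0$ and a continuous seminorm $q$ on $\mathcal H^\infty$ such that
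$$|\langle av,w\rangle|\le e^{-\varepsilon|\log a|}q(v)q(w)\qquad(a\in A).$$
These statements hold for any unitary representation without invariant vectors of a connected simple Lie group with finite centre and real rank at least two.

**(F4) Harish-Chandra modules.** A finitely generated admissible module has finite length. If $S$ is irreducible, each nonzero $\mathrm{Hom}_K(\tau,S)$ is a simple $U(\mathfrak g)^K$-module [Wa, Chapters 3–4].

Write $\mathrm{Dim}$ for Gelfand–Kirillov dimension. If $S\neq0$ has finite length, the total dimension of its $K$-isotypic components with Casimir eigenvalue at most $t^2$ has order of growth $t^{\mathrm{Dim}\,S}$ [Vo, Theorem 1.2].

## 3. Invariants of $\widetilde T$

We use the standard decomposition
$$\mathfrak h=\mathfrak g\oplus\mathfrak t\oplus\bigoplus_\mu\mathfrak h_\mu .$$
The weights $\mu$ are the roots $\pm\gamma_1,\pm\gamma_2,\pm\gamma_3$ of $\mathrm{PGL}_3$, with $\sum\gamma_i=0$. They are unit vectors forming a regular hexagon, and each is the sum $\mu'+\mu''$ of its two neighbours. The spaces $W_i=\mathfrak h_{\gamma_i}$ are the three 8-dimensional irreducible $\mathfrak g$-modules. They carry the invariant symmetric forms $\langle u,v\rangle=(u,\delta v)$.

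Write $z\in\overline{\mathbf O}$ as $z=X+t+\sum x_\mu$, and put
$$u_i=x_{\gamma_i},\qquad v_i=\delta x_{-\gamma_i},\qquad s_i=u_i\otimes v_i+v_i\otimes u_i .$$
Let $w_i$ be the $\mathfrak g$-component of $[x_{-\gamma_i},x_{\gamma_i}]$. It corresponds to $u_i\wedge v_i$ under an isomorphism $\mathfrak g\cong\wedge^2W_i$. Replacing $z$ by $\delta z$ fixes $X$ and negates $t$ and $w_i$.

**Lemma 1.** *(i) $U^{\widetilde T}\subset U(\mathfrak g\oplus\mathfrak t)+I$.*

*(ii) If $z\in\overline{\mathbf O}$ has $t=0$, then, as operators on $W_1$, $X^2$ is a multiple of $s_1$ and $X^3=0$.*

*Proof.* Let $\mathcal R=\mathbb C[\overline{\mathbf O}]$, and let $\mathcal B$ be the subalgebra generated by the coordinates of $X$ and $t$. For a vector-valued function $f$, write $f\equiv0$ if its coordinates lie in $\mathcal B$. Elements of $\mathbf O$ are root vectors, so on $\overline{\mathbf O}$ we have
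$$[z,[z,y]]=-2(z,y)z\qquad(y\in\mathfrak h).\tag{1}$$

*Step 1.* For $y\in\mathfrak t$, identity (1) reads $\sum_\mu\mu(y)[z,x_\mu]=2(t,y)z$. We draw three consequences.

* Pairing with $y$ gives $\sum\gamma_i(y)^2\langle u_i,v_i\rangle=-(t,y)^2$. The $\gamma_i^2$ are linearly independent, so each $\langle u_i,v_i\rangle$ is a quadratic form in $t$.
* The $\mathfrak g$-component gives $\sum\gamma_i(y)w_i=(t,y)X$. Hence $w_1\equiv w_2\equiv w_3$.
* The $\mathfrak h_\mu$-component, for $y=2\mu$, gives $[X,x_\mu]=\mu(t)x_\mu$. The two terms involving $x_{\mu'}$ and $x_{\mu''}$ cancel.

*Step 2.* For $y\in\mathfrak g$, pairing (1) with $y$ gives
$$2\sum_i\langle y^2u_i,v_i\rangle=([X,y],[X,y])-2(X,y)^2 .$$
Both sides are linear in $y^2\in S^2\mathfrak g$. The three traceless squares $S^2_0W_i$ are inequivalent, and each occurs once in $S^2\mathfrak g$. Restricting to the $i$-th one shows that the traceless part of $s_i$ is a constant $c_i$ times that of $X^2|_{W_i}$. Together with Step 1, this gives $s_i\equiv0$.

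We have $c_i\ne0$, since $s_i$ generically has rank one or two. If $t=0$, all $\langle u_i,v_i\rangle$ vanish, and so $(X,X)=(z,z)=0$. Then $s_1=c_1X^2$ and $Xu_1=Xv_1=0$, which proves (ii).

*Step 3.* By Step 1,
$$(X\otimes1)s_i=\gamma_i(t)(u_i\otimes v_i-v_i\otimes u_i).$$
So $\gamma_i(t)w_i\equiv0$ for each $i$, and therefore $t\otimes w_1\equiv0$. Also $w_1\otimes w_1\equiv0$, because in coordinates on $W_1$
$$(u_av_b-u_bv_a)(u_cv_d-u_dv_c)=s_{ad}s_{bc}-s_{ac}s_{bd}.$$

*Step 4.* We claim that $x_{\mu'}\otimes x_{\mu''}$ is a bilinear function of $X+t$ and $x_\mu$. The $\mathfrak h_\mu$-component of (1) shows this for
$$[x_{\mu'},[x_{\mu''},y]]+[x_{\mu''},[x_{\mu'},y]],\qquad y\in\mathfrak g\oplus\mathfrak t.$$
So it suffices that the resulting $\mathfrak g$-map $\mathfrak h_{\mu'}\otimes\mathfrak h_{\mu''}\to\mathrm{Hom}(\mathfrak g\oplus\mathfrak t,\mathfrak h_\mu)$ be injective.

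The source has two irreducible summands, of dimensions 8 and 56. Taking $y\in\mathfrak t$ gives $(\mu'-\mu'')(y)[x_{\mu'},x_{\mu''}]$, which detects the first. The second contains the tensor product of the highest weight vectors. Their roots in $\mathfrak h$ are orthogonal, and each pairs to $-1$ with the lowest root of $\mathfrak g$. So a lowest root vector $y$ detects the second.

*Conclusion.* The minimal collections of weights with sum zero are the pairs $\{\mu,-\mu\}$ and the triples $\pm\{\gamma_1,\gamma_2,\gamma_3\}$. By Step 4 the triples give no new generators of $\mathcal R^T$. Thus $\mathcal R^T$ is generated by $\mathcal B$ and the coordinates of the $u_i\otimes v_i$.

By Steps 1–3, $\mathcal R^T$ is the sum of $\mathcal B$ and the $\mathbb C[X]$-span of the coordinates of $w_1$. The involution $\delta$ acts by $-1$ on that span, so averaging gives $\mathcal R^{\widetilde T}=\mathcal B^\delta$. Since $\mathrm{gr}(U/I)=\mathcal R$ and $\widetilde T$ is reductive, induction on degree gives (i). ∎

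## 4. Proper quotients are smaller

**Proposition 2.** *For any character $\chi$, the $(\mathfrak g,K)$-module $\Theta(\chi)$ is nonzero and has finite length. Its quotient by any nonzero $U^T$-submodule has strictly smaller Gelfand–Kirillov dimension. If $\chi^2=1$, both eigenspaces of $\delta$ on $\Theta(\chi)$ are nonzero.*

*Proof. Step 1: the graded module of $V$.* By highest weights, $\mathfrak p_HV_n\subset V_{\le n+1}$. The map $\mathfrak p_H\otimes V_n\to V_{n+1}$ is nonzero because $V$ is irreducible, so it is the Cartan product up to a scalar. Hence, as an $S(\mathfrak p_H)$-module,
$$\mathrm{gr}\,V\cong\Gamma:=\bigoplus_{n\in\mathbb Z}H^0(Y,\mathcal L(n)).$$
Since $\mathrm{gr}\,I$ kills this module, the cone over $Y$ lies in $\overline{\mathbf O}$.

*Step 2: a linear section.* Let $Y'$ be the scheme $Y\cap\mathbb P(\mathfrak a^\perp)$. All its components have dimension at least $10-r\ge8$.

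Suppose the intersection is not transversal at $[z]$. Then $(x,[\mathfrak k_H,z])=0$ for some nonzero $x\in\mathfrak a$, which means $[x,z]=0$. The centralizer of $x$ is $\mathfrak g\oplus\mathfrak t$, or one of the three algebras
$$\mathfrak g\oplus\mathfrak t\oplus\mathfrak h_\mu\oplus\mathfrak h_{-\mu}\cong\mathfrak{so}_{10}\oplus\mathbb C,$$
and it is $\theta$-stable. Its minimal orbit has dimension at most 14. By (F2), such points $[z]$ form a set of dimension at most 6.

Therefore $Y'$ is a complete intersection of codimension $r$ in $Y$, smooth in codimension one. By Serre's criterion it is normal.

Line bundles on $\mathbb P^1$, $\mathrm{LG}(4,8)$ and $\mathrm{Gr}(3,6)$ have cohomology only in degree zero or top degree. With the Künneth formula, this shows that $H^1$ and $H^2$ of $\mathcal O(n)$ and $\mathcal L(n)$ on $Y$ vanish for every $n$. So the Koszul resolution of $\mathcal O_{Y'}$, twisted by any of these bundles, stays exact on global sections. This has three consequences.

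* $H^0(Y',\mathcal O)=\mathbb C$. Thus $Y'$ is connected, and hence integral.
* The only linear forms on $\mathfrak p_H$ vanishing on $Y'$ are those in $\mathfrak a$.
* $\Gamma$ is free over $S(\mathfrak a)$, and $\Gamma':=\Gamma/\mathfrak a\Gamma=\bigoplus_nH^0(Y',\mathcal L(n))$.

Let $Z\subset\mathfrak p_H$ be the cone over $Y'$. Then $\Gamma'$ is finitely generated and torsion-free of rank one over the domain $\mathbb C[Z]$. A homogeneous $S(\mathfrak a)$-basis of $\Gamma$ lifts to a filtered $U(\mathfrak a)$-basis of $V$. Consequently
$$\mathrm{gr}\,\Theta(\chi)=\Gamma'_\chi,$$
the $\chi|_C$-eigenspace of $\Gamma'$.

*Step 3: rank one over the invariants.* The algebra $\mathrm{gr}\,U^T=S(\mathfrak h)^T$ acts on $\Gamma'_\chi$ through its image $R\subset\mathbb C[Z]^C$. We show that $\Gamma'_\chi$ is finitely generated and torsion-free of rank one over $R$.

No $\mathfrak h_\mu$ lies in $\mathfrak k_H$, since otherwise $[\mathfrak p,\mathfrak h_\mu]=0$. So some element of each $\mathfrak h_\mu$ is a nonzero function on $Z$. Taking products, for each $\kappa$ in the character lattice $\Lambda$ of $T_{\mathbb C}$ we get a homogeneous $p_\kappa\in S(\mathfrak h)$ of weight $\kappa$ that is nonzero on $Z$.

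The character group of $C$ is $\Lambda/(1-\theta)\Lambda$, so multiplication by the $p_\kappa$ moves between all the $C$-eigenspaces. It follows that $\Gamma'_\chi$ is nonzero and has rank one over $\mathbb C[Z]^C$. It is finitely generated by Hilbert's theorem.

The ring $\mathbb C[Z]^C$ is spanned by the restrictions of homogeneous polynomials $f$ with weights of the form $\kappa-\theta\kappa$. Since $\theta=-1$ on $Z$, we have there
$$f^2=\pm f\,\theta(f),\qquad f=\pm\frac{f\,\theta(p_\kappa)\,p_{-\kappa}}{p_\kappa\,p_{-\kappa}}.$$
The product $f\,\theta(f)$, the numerator and the denominator all have weight zero. Hence $\mathbb C[Z]^C$ is finite over $R$ and has the same fraction field. This proves the claim.

*Step 4: consequences.* We have $t=0$ on $Z$. By the proof of Lemma 1, $R$ is therefore finite over the image of $S(\mathfrak p)$. By Lemma 1(ii), the $K$-invariants of positive degree in $S(\mathfrak p)$ vanish on $Z$. So $\Theta(\chi)$ is finitely generated and admissible. It has finite length, and $\mathrm{Dim}\,\Theta(\chi)=\dim R$.

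If $\Theta'$ is a nonzero $U^T$-submodule, then $\mathrm{gr}(\Theta(\chi)/\Theta')$ is a torsion $R$-module. Its dimension is therefore smaller.

For the last assertion, note that $\mathbb C[Z]$ is algebraic over the ring generated by $\mathbb C[Z]^C$ and $\dim C=2-r$ of the $p_\kappa$. So $\dim R\ge(11-r)-(2-r)=9$.

Suppose $w_1$ vanished on $Z$. By Lemma 1(ii), we would have $X^3=0$ and $\mathrm{rank}\,X^2\le1$ on $W_1$. The largest such orbit has Jordan type $(3,2,2,1)$ and dimension 16, so (F2) would give $\dim R\le8$. Hence some coordinate of $w_1$ is nonzero in $R$. It acts injectively on $\Gamma'_\chi$ and, when $\chi^2=1$, sends each eigenspace of $\delta$ into the other. ∎

## 5. The unitary quotient is not smaller

**Proposition 3.** *If $\chi$ is unitary, then $\Theta(\chi)$ is unitarizable and is a simple $U^T$-module.*

*Proof.* For a unitary character $\nu$ of $A$, put
$$B_\nu(v,w)=\int_A\langle av,w\rangle\,\nu(a)^{-1}\,da\qquad(v,w\in\mathcal H^\infty).$$
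By (F3) this is a continuous Hermitian form. By Bochner's theorem it is positive semidefinite, and $B_\nu(v,v)=0$ for all $\nu$ only if $v=0$. Moreover $B_\nu(uv,w)=B_\nu(v,u^*w)$ for $u\in U^T$.

For $\nu=\chi|_A$, the restriction of $B_\nu$ to the $\chi|_C$-eigenspace of $V$ descends to $\Theta(\chi)$. Let $Q$ be the quotient of $\Theta(\chi)$ by the radical. We claim that
$$[S:\tau]\le[Q:\tau]\tag{2}$$
for every $(\mathfrak g,K)$-composition factor $S$ of $\Theta(\chi)$ and every $K$-type $\tau$.

Put $m=[Q:\tau]$. A subscript $\tau$ will denote the space of highest weight vectors of type $\tau$ on which $C$ acts by $\chi$. The form $B_{\chi|_A}$ has rank $m$ on $V_\tau$, and so by continuity on $\mathcal H^\infty_\tau$.

*Step 1: moving the character.* Choose real weight spaces $\mathfrak u_1,\dots,\mathfrak u_r$ of $A$ in $\mathfrak h_{\mathbb R}$, with linearly independent weights, whose sum $\mathfrak u$ is abelian. For $r=2$ take two adjacent vertices of the hexagon. For $r=1$ take the highest weight. For $r=0$ take $\mathfrak u=0$.

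Each $\mathfrak u_j$ is normalized by $G\times T$. By (F3), the spectral measure of $\exp\mathfrak u$ on $\mathcal H$ is carried by
$$\Omega=\{\xi\in\mathfrak u^*:\ \xi_j:=\xi|_{\mathfrak u_j}\ne0\text{ for all }j\}.$$
Let $\mathcal D$ be the space of smooth vectors whose spectral support is a compact subset of $\Omega$. It is stable under $G\times T$ and $\mathfrak g$.

A spectral multiplier $\phi\in C_c^\infty(\Omega)$ acts by integration against a Schwartz function on $\exp\mathfrak u$. Since $\mathrm{Ad}$ is polynomial on $\exp\mathfrak u$, it maps $\mathcal H^\infty$ into $\mathcal D$. Taking $K\times C$-invariant multipliers shows that $\mathcal D_\tau$ is dense in $\mathcal H_\tau$.

Choose $K\times C$-invariant Euclidean norms on the $\mathfrak u_j^*$. For $s\in\mathbb R^r$, the multiplier $\prod_j|\xi_j|^{is_j}$ is a unitary operator $\Delta_s$ that maps $\mathcal D_\tau$ onto itself. We have $a\Delta_sa^{-1}=\nu_s(a)\Delta_s$, where $\nu_s$ runs over all unitary characters of $A$. Hence
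$$B_{\nu\nu_s}(\Delta_sv,\Delta_sw)=B_\nu(v,w).$$
So all the forms $B_\nu$ have the same rank on $\mathcal D_\tau$, and this rank is at most $m$.

*Step 2: a polynomial identity.* It follows that the $U(\mathfrak g)^K$-module $\mathcal D_\tau$ embeds in a product of modules of dimension at most $m$. By the Amitsur–Levitzki theorem, the standard polynomial
$$\sum_{\varsigma\in S_{2m}}\mathrm{sgn}(\varsigma)\,y_{\varsigma(1)}\cdots y_{\varsigma(2m)}$$
is an identity of $M_k(\mathbb C)$ exactly when $k\le m$. (For $m=0$ the polynomial is 1.)

Thus its values on $U(\mathfrak g)^K$ kill $\mathcal D_\tau$. This set of values is stable under adjoints, up to sign, so by density they also kill $V_\tau$. They therefore kill its subquotient $S_\tau$. By (F4) and Burnside's theorem, $\dim S_\tau\le m$. This proves (2).

*Step 3.* Choose $S$ with $\mathrm{Dim}\,S=\mathrm{Dim}\,\Theta(\chi)$. By (2) and (F4), $\mathrm{Dim}\,Q\ge\mathrm{Dim}\,\Theta(\chi)$. Proposition 2 now forces the radical to vanish, so the form on $\Theta(\chi)$ is positive definite.

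By admissibility, every $U^T$-submodule has an orthogonal complement, which is again a submodule. If both were nonzero, Proposition 2 would give each of them smaller dimension than their direct sum. This is impossible. ∎

**Proof of Theorem (a).** Write $U^T=U^+\oplus U^-$ for the eigenspaces of $\delta$. By Lemma 1(i), $U^+$ acts on $\Theta(\chi)$ through $U(\mathfrak g)$.

Suppose $\chi^2\ne1$. Then $\Theta(\rho(\chi))=\Theta(\chi)$ by Frobenius reciprocity. Also $d\chi(y)\ne0$ for some $y\in\mathfrak t$. Since $yU^-\subset U^+$, all of $U^T$ acts through $U(\mathfrak g)$, and Proposition 3 gives irreducibility.

Suppose $\chi^2=1$. The two lifts are the eigenspaces $\Theta^\pm$ of $\delta$, and both are nonzero by Proposition 2. Let $S\subset\Theta^\pm$ be a nonzero $\mathfrak g$-submodule. Then $S\oplus U^-S$ is a $U^T$-submodule, so it is all of $\Theta(\chi)$. As $U^-S\subset\Theta^\mp$, we get $S=\Theta^\pm$. ∎

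## 6. The Langlands parameter

Let $M_HN_H\supset P$ be the Heisenberg parabolic of $H^\circ$ defined by $\beta^\vee$. The derived algebra of $M_H$ is the Koecher–Tits algebra
$$(\mathfrak{sl}_2(\mathbb R)\otimes J)\oplus\mathrm{Der}\,J=\mathfrak{sl}(\mathbb R^2\otimes\mathbb R^3)\quad\text{or}\quad\mathfrak{su}(\mathbb R^2\otimes\mathbb C^3)\cong\mathfrak{su}(3,3).$$
In the second case the form is the tensor product of the symplectic form with $h$. The subalgebra $\mathfrak{sl}_2(E)$ and the torus $T$ act in the evident way.

We use the following classical irreducible unitary modules [HL, KV]. Each has infinitesimal character $(2,1,0,0,-1,-2)$, which is the restriction of $\lambda$.

* **Split case.** Let $\omega$ be the spherical representation of $\mathrm{PGL}_6(\mathbb R)$ on even functions on $\mathbb R^6\smallsetminus0$ that are homogeneous of degree $-3$. The action is $|\det g|^{-1/2}f(g^{-1}u)$.
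* **Non-split case.** Let $\omega^\pm$ be the $\mathrm U(1)$-invariants in the two Weil representations on $\mathcal S(\mathbb C^3)$. These are representations of $\mathrm{SU}(3,3)$. Their lowest types are the characters $\det^{\pm1}$ of $\mathrm S(\mathrm U(3)\times\mathrm U(3))$, spanned by Gaussians.

**Lemma 4.** *In the split case, $V/\mathfrak n_HV$ maps onto $\omega\otimes|\beta|^{3/2}$ as a Harish-Chandra module for $M_H$. In the non-split case, it maps onto one of $\omega^\pm\otimes|\beta|^{3/2}$ as a module for $M_H^\circ$. In both cases $V_0$ maps onto the lowest type.*

*Proof. Step 1: an embedding.* For $H^\circ$, $\mathrm{SL}_6(\mathbb R)$ and $\mathrm{SU}(3,3)$, each simple restricted root gives a subgroup $\mathrm{SL}_2(\mathbb R)$ or $\mathrm{SL}_2(\mathbb C)$. Call a type of the maximal compact subgroup *fine* if the corresponding groups $\mathrm{SO}(2)$ act with weights in $\{0,\pm1\}$ and the groups $\mathrm{SU}(2)$ act trivially.

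We recall a standard argument. An irreducible module with a fine type embeds in a principal series $\mathrm{Ind}_B(\xi\otimes e^\nu)$, by Casselman's theorem. Here $\xi$ is a character of the compact part of the Borel subgroup $B$. It occurs in the fine type, so $d\xi=0$.

If $s=\langle\nu,\alpha^\vee\rangle$ has positive real part for a simple root $\alpha$, apply the convergent rank-one intertwining operator. On the fine type it is given, up to nonzero constants, by the factors
$$\frac{\Gamma(s/2)}{\Gamma((s+1)/2)},\qquad\frac{\Gamma((s+1)/2)}{\Gamma(s/2+1)},\qquad\frac1s .$$
None of these vanishes, so the module embeds in the reflected principal series. Repeating this, we may take $\nu$ to be the antidominant representative of the infinitesimal character, which is real for all our modules.

This applies to $\omega$ and $\omega^\pm$, and to $V$ in the split case. In the non-split case $V_0$ is also fine. Indeed, the groups $\mathrm{SU}(2)$ lie in a copy of $\mathrm{SU}(3)$, which must act trivially on $\mathfrak{sl}_2$. By a Cayley transform, the circle of a real root is the coroot of a noncompact root. Such a root is a weight of $\mathbb C^2\otimes\wedge^3\mathbb C^6$, so the circle has weights $-1,0,1$ on $V_0$.

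Hence $V\subset\mathrm{Ind}_B^{H^\circ}(\xi\otimes e^{-\lambda})$, with $B\subset M_HN_H$. Restriction of functions maps $V/\mathfrak n_HV$ to a principal series of $M_H$. By the Iwasawa decomposition, the image is generated by the image of $V_0$, and it is nonzero. For $t>0$, the element $\beta^\vee(t)$ acts on it by
$$t^{\langle\varrho-\lambda,\beta^\vee\rangle}=t^{\langle\varpi_4,\beta^\vee\rangle}=t^3,$$
that is, by $|\beta|^{3/2}$.

In the split case $\xi=1$. The image is generated by the spherical vector, so it is the embedded copy of $\omega\otimes|\beta|^{3/2}$.

*Step 2: the non-split case.* The real simple roots are $\alpha_2$ and $\alpha_4$. Put $m_j=\alpha_j^\vee(-1)$. We claim that $\xi(m_4)=-1$.

These two roots generate a subgroup $\mathrm{SL}_3(\mathbb R)$ whose $\mathrm{SO}(3)$ acts on $V_0$ by its standard representation. So $m_2$ and $m_4$ have no common fixed vector in $V_0$. If $\xi(m_4)=1$, it follows that $\xi(m_2)=-1$.

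Let $\mathfrak s\oplus\mathfrak n'$ be the standard parabolic with simple roots $\alpha_2,\alpha_4$. Restriction then gives a nonzero map from $V/\mathfrak n'V$ to the principal series $\mathrm{sgn}|\cdot|^{-1}\times1\times1$ of $\mathrm{SL}_3(\mathbb R)$. This series has Gelfand–Kirillov dimension 3. It is irreducible, because no ratio of its characters is $x^n\mathrm{sgn}(x)$ with $n$ a nonzero integer [SV].

On the other hand, an element of $I$ commuting with the centre of $\mathfrak s$ lies in $U(\mathfrak s)\oplus\mathfrak n'U$, and its first component kills $V/\mathfrak n'V$. Passing to symbols, the associated variety of the annihilator of $V/\mathfrak n'V$ lies in $\overline{\mathbf O}\cap\mathfrak s$. By (F2) this variety has dimension 4, so the principal series would have Gelfand–Kirillov dimension at most 2. This contradiction proves the claim.

The group $\mathrm S(\mathrm U(3)\times\mathrm U(3))$ acts on $V_0$ by $\det^{-1}\oplus1\oplus\det$. Since $\xi(m_4)=-1$, the trivial character does not occur in our principal series of $\mathrm{SU}(3,3)$. Each of $\det^{\pm1}$ occurs at most once, and if it occurs it generates a copy of $\omega^\pm$, by Step 1. So the image of $V$ is $\omega^+$, $\omega^-$ or their direct sum. ∎

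**Lemma 5.** *Let $\chi$ be unitary, and let $\pi$ be an irreducible summand of $\pi(\chi)$. There is a nonzero map*
$$\Phi:\Theta(\chi)\to\mathrm{Ind}_P^G(\pi\otimes|\det|^{-1}).$$
*If $\chi=1$, it can be chosen nonzero on the image of $V_0$.*

*Proof.* Since $\frac52-1=\frac32$, Frobenius reciprocity reduces us to finding a nonzero $M$-map $V/\mathfrak nV\to\pi\otimes|\det|^{3/2}$ that transforms by $\chi$ under $T$. We compose the map of Lemma 4 with a classical one.

*Split case.* Identify $\mathbb R^6$ with $E^2$. For $f\in\omega$ and $u\in E^2$ with no zero $F$-component, put
$$\tilde f(u)=\int_{E^\times/\mathbb R^\times}|N_{E/\mathbb R}\,t|^{-1}f(t^{-1}u)\,\chi(t)^{-1}\,dt .$$
The integral converges, because $|t_1t_2t_3|/\max|t_i|^3$ decays exponentially on $T$, where the $t_i$ are the eigenvalues of $t^{-1}$. We have
$$\tilde f(t^{-1}u)=|N_{E/\mathbb R}\,t|\,\chi(t)\tilde f(u),$$
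so $\tilde f$ lies in the usual model of $\bigotimes(\chi_F\times1)$.

Smooth $f$ whose support in this open set is compact modulo scalars give every smooth vector of that model. By continuity and admissibility, $\omega$ maps onto $\pi(\chi)$. For $\chi=1$, the spherical vector is a positive function, so its image is nonzero.

*Non-split case.* On $\mathrm{SL}_2(E)\times\prod\mathrm{SO}(\mathbb V_F)$, the Weil representation is the tensor product of the Weil representations $\mathcal S(\mathbb V_F)$. Each maps onto $\sigma_F\otimes\chi_F$ by the classical lift from $\mathrm{SO}_2$ to $\mathrm{SL}_2$ [JL, §§1, 5]. For $F=\mathbb R$ the map is the projection to a weight space. For $F=\mathbb C$ it is a partial Fourier transform followed by a Tate integral. When $\chi=1$, these maps are nonzero on the Gaussian.

Changing $\omega^+$ to $\omega^-$ reverses all the signs $e_F$, which does not change $\pi(\chi)$. As $\chi$ is trivial on the diagonal $\mathrm U(1)$, the product map is nonzero on the $\mathrm U(1)$-invariants. Frobenius reciprocity from $M^\circ$ to $M$ gives the required map. ∎

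**Proof of Theorem (b).** The reflection in $\beta$ carries $P$ to its opposite and acts on $M$ by $g\mapsto g/\det g$. It fixes the class of $\pi$. In the split case this is because real scalars act trivially. In the non-split case it already fixes $\sigma$ on $M^\circ$.

By the Langlands classification [Wa, Chapter 5], the target of $\Phi$ therefore has $L(\pi,1)$ as its unique irreducible submodule. By (a), $\Theta(\chi)$ is a direct sum of one or two irreducible lifts. Any summand on which $\Phi$ is nonzero is thus isomorphic to $L(\pi,1)$.

If $\chi^2\ne1$, there is one summand and we are done.

If $\chi$ has order two, the inequivalent modules $L(\pi^+(\chi),1)$ and $L(\pi^-(\chi),1)$ both occur. They are therefore the two summands.

If $\chi=1$, it suffices to show that $\delta$ fixes $V_0$, for then $\Phi$ is nonzero on $\Theta(\rho(1))$. This is clear in the split case. In the non-split case, the circle of the real root $\beta$ lies in $K$ and acts nontrivially on $V_0$. So the semisimple algebra $\mathfrak k$ projects onto the ideal $\mathfrak{sl}_2\cong V_0$ of $\mathfrak k_H$. Since $\delta$ centralizes $\mathfrak k$, it fixes $V_0$. ∎
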